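\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\title{\Large\bfseries Core Allocations Are Walrasian\\ Without Properness or Thick Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greinecker and Podczeck prove core-equivalence for distributional economies with finitely many commodities. We show that every core reallocation is Walrasian in a class of commodity spaces that includes all ordered separable Banach spaces. Preferences need only be measurable, irreflexive, strictly monotone, and continuous along rays. No lattice structure, interiority, properness, or thickness of markets is used. Prices are linear and give almost every trader a finite income, but may be infinite on other bundles.

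The converse is false, and no restriction on prices can repair it. In separable Banach lattices with continuous preferences, we obtain full equivalence, with lower semicontinuous prices, under either thick markets or uniform properness. We also determine exactly the separable Banach lattices in which uniform properness gives equivalence with continuous prices.
\end{abstract}

\section{Introduction}

The equivalence theorem of \citet{Au} identifies the core of an atomless economy with its Walrasian allocations. \citet[Theorem 7]{GP26} formulate and prove it using only the distribution of traders' characteristics. They assume that there are finitely many commodities, that the aggregate endowment is strictly positive, and that preferences are continuous, irreflexive, and strictly monotone. This paper asks what remains of their theorem when there are infinitely many commodities.

The known infinite-dimensional equivalence theorems add substantive assumptions. \citet{Be73} works with a positive cone that has interior points. So does the first theorem of \citet{RY}. For Banach lattices without interior points, Rustichini and Yannelis give a counterexample, and they restore equivalence by combining a properness assumption with an additivity condition. \citet{Po} imposes uniform bounds on marginal rates of substitution, and \citet{CM} impose a cone condition on coalitions. \citet{OZ} and \citet{GP17} require markets to be physically or economically thick.

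Our main result, Theorem \ref{main}, shows that no assumption of this kind is needed to decentralize the distributional core by linear prices. We allow a price system to be discontinuous, and to be infinite on bundles that nobody can afford. Such prices are familiar from economies with finitely or countably many traders; see \citet{PY}, \citet{Wi}, and \citet{ABB}. Budget constraints and optimality hold exactly. The theorem of Greinecker and Podczeck is a special case; see Corollary \ref{finite}.

With finitely many types, one can look for prices on the order ideal generated by the aggregate endowment. With a continuum of types, almost every individual endowment may lie outside that ideal. We therefore proceed differently. We show that, once a single null set is removed, no finite group of traders offers an arbitrage opportunity. Prices then come from algebra alone. The reduction to finite groups adapts the proof that optimal transport plans are cyclically monotone given by \citet{BGMS} and \citet{BG}, which rests on work of \citet{Ke}. Finite coalitions in continuum economies are studied by \citet{HKW}, and \citet{Wa} connects them to multimarginal transport.

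One would like the converse to hold at the same level of generality. It does not, for the reason familiar from overlapping generations; see \citet{HJK} and \citet{AB90}. Proposition \ref{noconverse} shows that a better choice of price space cannot help: two economies can have the same endowments, consumption, and equilibrium prices, with the reallocation in the core of only one of them. Proposition \ref{nolsc} shows that the prices in Theorem \ref{main} cannot even be required to be lower semicontinuous.

In lattices, both difficulties disappear when aggregate income is finite (Theorem \ref{regular}). This gives core-equivalence under thick markets, and also under the uniform properness of \citet{MC} with no additivity condition (Theorem \ref{equiv}). For transitive preferences on separable Banach lattices, the equivalence holds on every atomless space of traders (Theorem \ref{atomless}). Finally, Theorem \ref{cont} characterizes the separable Banach lattices in which uniform properness yields continuous prices.

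We retain a countability assumption on the commodity space throughout. Our results thus do not concern the nonseparable economies of \citet{TY}.
\medskip

\noindent Section \ref{env} sets up the model. Section \ref{core} contains the main theorem and its limits, Section \ref{eq} the equivalence theorems, and Section \ref{prices} the result on continuous prices. The proofs are collected in Section \ref{proofs}.

\section{Economic Environment}\label{env}

The commodity space $L$ is a Hausdorff locally convex space with dual $L'$. The consumption set is a closed convex cone $X$ with $X\cap(-X)=\{0\}$. It orders $L$, and $L'_+$ denotes the functionals that are nonnegative on $X$. We assume that $X$ is a \emph{Lusin space}: it has a Polish topology finer than the one inherited from $L$. This covers closed cones in separable Banach or Fr\'echet spaces, and weak$^*$-closed cones in duals of separable Banach spaces with the weak$^*$ topology. Measurability refers to the Borel sets of the Polish topology. Addition and multiplication by nonnegative scalars have closed graphs and are therefore Borel. All other topological terms refer to the topology of $L$ unless we say otherwise.

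Preferences are indexed by a Polish space $\cP$ such that $\{(\succ,x,y)\mid y\succ x\}$ is Borel. Each relation in $\cP$ is assumed to be
\begin{itemize}
\item \emph{irreflexive};
\item \emph{strictly monotone}: $x+v\succ x$ for all $x\in X$ and $v\in X\setminus\{0\}$;
\item \emph{radially continuous}: if $y\succ x$, then $\lambda y\succ x$ for some $\lambda\in(0,1)$.
\end{itemize}
Transitivity, completeness, and convexity are not assumed.

A measurable function $g$ into $X$ is \emph{integrable} if $\rho\circ g$ is integrable for each continuous seminorm $\rho$. An equation between vector integrals means that the equation holds after applying any $q\in L'$ to the integrands. This gives the Bochner integral in a separable Banach space and the Gelfand integral for a weak$^*$ topology.

Let $S=\cP\times X\times X$, with typical element $s=(\succ,e,x)$, where $e$ is the endowment and $x$ is consumption. We use the same letters for the coordinate functions. The next definitions are those of \citet{GP26}, transferred to $L$. An \emph{economy} is a probability measure $\mu$ on $\cP\times X$ under which $e$ is integrable, with aggregate endowment $\omega=\int e\dd\mu\in X\setminus\{0\}$. A \emph{reallocation} is a probability measure $\tau$ on $S$ with marginal $\mu$ under which $x$ is integrable and $\int x\dd\tau=\omega$. A nonzero measure $\kappa$ on $S\times X$, with last coordinate $y$, \emph{blocks} $\tau$ if its $S$-marginal is setwise at most $\tau$, $y$ is $\kappa$-integrable, and
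\[
y\succ x\quad\kappa\text{-almost everywhere},\qquad \int(y-e)\dd\kappa=0.
\]
The \emph{core} consists of the reallocations that are not blocked.

A \emph{price system} is a function $p:X\to[0,\infty]$ such that $p(0)=0$, $p(y+z)=p(y)+p(z)$, and $p(\lambda y)=\lambda p(y)$ for $\lambda>0$. A reallocation $\tau$ is \emph{Walrasian at $p$} if, for all $s$ outside a $\tau$-null set,
\begin{equation}\label{walras}
p(x)\le p(e)<\infty,\qquad\text{and}\qquad p(y)>p(e)\ \text{ for all }y\succ x.
\end{equation}
It is \emph{Walrasian} if it is Walrasian at some price system.

A price system is \emph{regular} if it is the pointwise limit on $X$ of an increasing sequence in $L'_+$. A regular price system is lower semicontinuous. By monotone convergence, it also commutes with integrals.

\section{The Core}\label{core}

An \emph{arbitrage} in a set $\Gamma\subseteq S$ consists of finitely many points $s_i=(\succ_i,e_i,x_i)\in\Gamma$, bundles $y_i\succ_i x_i$, numbers $a_i\ge0$ and $b_i\in\R$, and a surplus $u\in X\setminus\{0\}$, such that
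\begin{equation}\label{arb}
\sum_{i=1}^n\big(a_i(y_i-e_i)+b_i(x_i-e_i)\big)+u=0.
\end{equation}
Thus improving trades are combined with existing trades so that something is left over. Existing trades may be scaled in either direction. A negative $b_i$ corresponds to a coalition in which traders like $s_i$ are underrepresented.

\begin{theorem}\label{main}
Every core reallocation is Walrasian. Moreover, a reallocation is Walrasian if and only if it is concentrated on a Borel set in which there is no arbitrage.
\end{theorem}

In the classical commodity spaces, the converse of the first assertion follows easily.

\begin{corollary}\label{finite}
Suppose that $X=\R^l_+$, or that $\omega$ is an interior point of $X$. Then a reallocation is in the core if and only if it is Walrasian. If $\omega$ is interior, every equilibrium price system is the restriction of an element of $L'_+$.
\end{corollary}

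Taking $X=\R^l_+$, $\omega\gg0$, and preferences with open graphs gives Theorem 7 of \citet{GP26}.

Theorem \ref{main} also applies to individualistic economies with a superatomless space of traders. As in \citet{GP26}, this follows from the saturation property of \citet{HK}: on such a space, any distribution on a product of two Polish spaces is realized by extending any given random element that has the right first marginal. Indeed, if $\kappa$ blocks $\tau$, add an isolated point $*$ to $X$ and complete $\kappa$ to a measure with $S$-marginal $\tau$ by placing the missing mass on $S\times\{*\}$. In a realization, the traders not assigned $*$ form a blocking coalition. We do not claim Theorem \ref{main} for arbitrary atomless spaces of traders.

The next two results mark the limits of Theorem \ref{main}. In both, $L$ is lattice isometric to $\ell_1$, there are countably many types, every good is in positive supply, and preferences have continuous concave utility functions.

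\begin{proposition}\label{noconverse}
There are two economies that differ only in preferences and have the following properties. No trade is Walrasian in both, at exactly the same price systems. It is in the core of the first economy but not of the second.
\end{proposition}

Consequently, no condition that involves only prices, endowments, and consumption can single out the core among the Walrasian reallocations.

\begin{proposition}\label{nolsc}
There is an economy with a core reallocation that is not Walrasian at any lower semicontinuous price system.
\end{proposition}

\section{Core-Equivalence}\label{eq}

In this section and the next we add the following assumption. Its lattice part comes from \citet{MR}.
\begin{itemize}
\item[(L)] $L$ is a vector lattice with positive cone $X$, and $L'$ is a sublattice of its order dual. All sets $\{y\mid y\succ x\}$ are open in $X$.
\end{itemize}
Admissible spaces include all separable Banach lattices, the measures on a compact metric space with the weak$^*$ topology, and $L_\infty[0,1]$ with the Mackey topology induced by $L_1[0,1]$.

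\begin{theorem}\label{regular}
Assume \textup{(L)}, and let $\tau$ be Walrasian at $p$. There is a regular price system $\bar p\le p$ such that, almost everywhere,
\[
\bar p(x)=p(e),\qquad\text{and}\qquad \bar p(y)>\bar p(x)\ \text{ for all }y\succ x.
\]
In particular, aggregate income $\int p(e)\dd\tau$ is well defined and equals $\bar p(\omega)$. If it is finite, then $\tau$ is Walrasian at $\bar p$ and belongs to the core.
\end{theorem}

So the irregular part of $p$ matters only as a nonnegative bubble $p(e)-\bar p(e)$ on endowments, and there is no bubble when aggregate income is finite. Either of the following conditions guarantees finite income. Call $u\in X$ \emph{strictly positive} if $q(u)>0$ for all nonzero $q\in L'_+$.
\begin{itemize}
\item[(T)] \emph{Thick markets.} There is a $\mu$-integrable function $k\ge0$ such that $e\le k\omega$ almost everywhere.
\item[(P)] \emph{Uniform properness.} The aggregate endowment is strictly positive, and there are $v\in X$ and a continuous seminorm $\rho$ such that, for each relation in $\cP$,
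\[
x+\alpha v-z\succ x\quad\text{whenever }x\in X,\ \rho(z)<\alpha,\text{ and }x+\alpha v-z\in X.
\]
\end{itemize}

\begin{theorem}\label{equiv}
Assume \textup{(L)} and one of \textup{(T)} and \textup{(P)}. Then aggregate income is finite in every equilibrium, and the following are equivalent for a reallocation: it is in the core; it is Walrasian; it is Walrasian at a regular price system.
\end{theorem}

This theorem has a counterpart in the traditional setting. An \emph{individualistic allocation} on a probability space $(T,\Sigma,\nu)$ is a measurable map $t\mapsto(\succ_t,e_t,x_t)$ whose distribution is a reallocation. A set $C\in\Sigma$ of positive measure \emph{blocks} it if there is an integrable $y:C\to X$ with $y_t\succ_t x_t$ almost everywhere and $\int_C(y-e)\dd\nu=0$. The allocation is Walrasian at $p$ if \eqref{walras} holds for almost all $t$.

\begin{theorem}\label{atomless}
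Let $L$ be a separable Banach lattice and let $\nu$ be atomless. Assume \textup{(L)}, transitivity of preferences, and one of \textup{(T)} and \textup{(P)}. An individualistic allocation is blocked by no coalition if and only if it is Walrasian at a regular price system.
\end{theorem}

\section{Continuous Prices}\label{prices}

Let $L$ be a separable Banach lattice. For $y\in X$, put
\[
\Lambda(y)=\sup\Big\{\sum_{i=1}^n\|y_i\|\ \Big|\ n\ge1,\ y_i\in X,\ \sum_{i=1}^n y_i=y\Big\}\in[0,\infty].
\]
This is the smallest additive function on $X$ that dominates the norm.

\begin{theorem}\label{cont}
For a separable Banach lattice $L$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] There is $u\in X$ such that each $y\in X$ satisfies $\Lambda\big((y-nu)^+\big)<\infty$ for some $n$.
\item[\textup{(b)}] In every economy on $L$ that satisfies \textup{(L)} and \textup{(P)}, the core consists exactly of the reallocations that are Walrasian at a continuous linear price system.
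\end{itemize}
If \textup{(a)} fails, then \textup{(b)} fails in an economy with countably many types and linear utility functions.
\end{theorem}

Together with Theorem \ref{atomless}, the proof gives the same characterization for individualistic economies with transitive preferences on any atomless space of traders. It also shows that if the seminorm in (P) is additive on $X$, then continuous prices exist whether or not (a) holds. This explains the role of additivity in \citet{RY}.

Condition (a) holds if $L$ has an order unit, if $L$ is an $L_1$-space, and for the direct sum of two such spaces. It fails in $c_0$ and in $\ell_r$ for $1<r<\infty$. There $\Lambda$ is the $\ell_1$-norm, and we can take $y$ to be nonsummable on a set of indices on which $u$ is summable. It also fails in $L_r[0,1]$ for $1<r<\infty$, which has no order unit and in which $\Lambda(y)=\infty$ for all $y\neq0$.

\section{Proofs}\label{proofs}

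We start with a form of the cheaper point argument.

\begin{lemma}\label{cheap}
Let $p$ be a price system.
\begin{itemize}
\item[\textup{(i)}] Let $\Gamma\subseteq S$. Suppose that each $s\in\Gamma$ satisfies $p(x)<\infty$ and $p(y)\ge p(x)$ for all $y\succ x$, and that $p(x)>0$ for some $s\in\Gamma$. Then $p>0$ on $X\setminus\{0\}$, and $p(y)>p(x)$ whenever $s\in\Gamma$ and $y\succ x$.
\item[\textup{(ii)}] If $\tau$ is Walrasian at $p$, then $p(x)=p(e)$ almost everywhere and $p>0$ on $X\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $s\in\Gamma$ with $p(x)>0$, and let $v\in X\setminus\{0\}$. For some $\lambda\in(0,1)$ we have $\lambda(x+v)\succ x$, so $\lambda p(v)\ge(1-\lambda)p(x)>0$. Now let $s\in\Gamma$ be arbitrary and $y\succ x$. If $y=0$, then $p(x)=0$ and hence $x=0$, contrary to irreflexivity. So $p(y)>0$. Either $p(y)=\infty$, or radial continuity gives $p(y)>\lambda p(y)\ge p(x)$ for some $\lambda<1$.

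(ii) Let $s$ satisfy \eqref{walras}. If $x\neq0$, then $(1+\epsilon)p(x)>p(e)\ge p(x)$ for all $\epsilon>0$, so $p(x)=p(e)>0$. If $x=0$, then $e=0$, since otherwise $e/2$ is affordable and preferred. As $\omega\neq0$, the first case has positive probability, and (i) applies.
\end{proof}

\begin{lemma}\label{hb}
Let $D\subseteq L$ be a convex cone containing $X$, and let $u\in X$ satisfy $-u\notin D$. On the subspace
\[
I=\{z\in L\mid tu+z\in D\text{ and }tu-z\in D\text{ for some }t\ge0\}
\]
there is a linear functional $\pi$ that is nonnegative on $D\cap I$ and has $\pi(u)=1$. The function $p$ that equals $\pi$ on $X\cap I$ and $\infty$ on $X\setminus I$ is a price system.
\end{lemma}

\begin{proof}
For $z\in I$, let $N(z)=\inf\{t\in\R\mid tu-z\in D\}$. If $tu-z$ and $t'u+z$ lie in $D$, then $t+t'\ge0$. So $N$ is finite, and it is sublinear. By the Hahn--Banach theorem there is a linear $\pi\le N$. It has the stated properties because $N(u)\le1$, $N(-u)\le-1$, and $N(-z)\le0$ for $z\in D\cap I$. For $y,z\in X$, we have $y+z\in I$ exactly when both $y$ and $z$ lie in $I$. Hence $p$ is additive.
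\end{proof}

The next lemma is a version of a dichotomy that follows from \citet{Ke}; see also \citet{BGMS}. We include a proof by the usual capacitability argument.

\begin{lemma}\label{kellerer}
Let $g_1,\dots,g_n:W\to S$ be continuous maps between Polish spaces, and let $\tau$ be a Borel probability measure on $S$. Then one of the following holds.
\begin{itemize}
\item[\textup{(i)}] There is a Borel $\tau$-null set $N$ with $W=\bigcup_i g_i^{-1}(N)$.
\item[\textup{(ii)}] There are $\delta>0$ and a compactly supported probability measure $\gamma$ on $W$ with $\delta\sum_i\gamma\circ g_i^{-1}\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\hat h=\sum_i h\circ g_i$. Call a Borel function $h:S\to[0,1]$ admissible for $A\subseteq W$ if $\hat h\ge1$ on $A$. Let $c(A)$ be the infimum of $\int h\dd\tau$ over admissible $h$.

Suppose that $A_j\uparrow A$, and choose $h_j$ admissible for $A_j$ with $\int h_j\dd\tau\le c(A_j)+1/j$. By weak compactness in $L_2(\tau)$ and Mazur's lemma, there are convex combinations $h'_j$ of $h_j,h_{j+1},\dots$ that converge almost everywhere. The everywhere defined function $h=\limsup_j h'_j$ is admissible for $A$, and $\int h\dd\tau\le\lim_j c(A_j)$. Thus $c(A_j)\uparrow c(A)$. Taking a constant sequence shows that the infimum is attained. If $c(W)=0$, then (i) holds with $N=\{h>0\}$ for a minimizer $h$.

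Otherwise, fix $0<\delta<c(W)$ and a complete metric on $W$. By the preceding paragraph, we can choose decreasing closed sets $F_j$ with $c(F_j)>\delta$ such that $F_j$ is covered by finitely many balls of radius $1/j$. Every sequence with $j$th term in $F_j$ has a subsequence converging to a point of $F=\bigcap_jF_j$. So $F$ is nonempty and compact, and each open set containing $F$ contains some $F_j$.

Let $h\ge0$ be bounded and continuous. If $\hat h>1$ on $F$, then $h\wedge1$ is admissible for some $F_j$, so $\int h\dd\tau>\delta$. By homogeneity, $\delta\min_F\hat h\le\int h\dd\tau$ for every bounded continuous $h\geq 0$. The probability measures on $F$ form a compact convex set. The minimax theorem therefore gives one of them, $\gamma$, with $\delta\int\hat h\dd\gamma\le\int h\dd\tau$ for all continuous $h:S\to[0,1]$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
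\emph{A core reallocation is concentrated on a set without arbitrage.}
Let $\tau$ be in the core. In this step, $X$ carries its Polish topology. Every arbitrage can be rescaled so that $a_i\le1$ and $|b_i|\le1$ for all $i$. The rescaled arbitrages in $S$ of length $n$ form a Borel subset $W_n$ of
\[
\big(S\times X\times[0,1]\times[-1,1]\big)^n\times X.
\]
A Borel subset of a Polish space has a finer Polish topology with the same Borel sets \citep[Theorem 13.1]{Kec}. Give $W_n$ such a topology, and apply Lemma \ref{kellerer} to the coordinate maps $s_1,\dots,s_n$.

Suppose that alternative (ii) holds. Define
\[
\kappa_1=\frac\delta4\sum_{i=1}^n(a_i\gamma)\circ(s_i,y_i)^{-1},
\qquad
\sigma=\frac12\tau+\frac\delta4\sum_{i=1}^n(b_i\gamma)\circ s_i^{-1},
\]
where $a_i\gamma$ and $b_i\gamma$ have densities $a_i$ and $b_i$ with respect to $\gamma$. The $S$-marginal of $\kappa_1$ is at most $\tau/4$, and $\tau/4\le\sigma\le3\tau/4$. Let $\kappa_2$ be the image of $\sigma\otimes\gamma$ under
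\[
(s,w)\longmapsto\Big(s,\ x+\frac{\delta}{4\sigma(S)}\,u(w)\Big),
\]
where $u(w)$ is the surplus of the arbitrage $w$.

The measure $\kappa=\kappa_1+\kappa_2$ is nonzero, and its $S$-marginal is at most $\tau$. We have $y\succ x$ almost everywhere, by construction under $\kappa_1$ and by strict monotonicity under $\kappa_2$. On the support of $\gamma$, all bundles range over a compact subset of $L$. Since $x$ is $\tau$-integrable, it follows that $y$ is $\kappa$-integrable. Finally, by \eqref{arb},
\[
\int(y-e)\dd\kappa=\frac12\int(x-e)\dd\tau
+\frac\delta4\int\Big(\sum_i\big(a_i(y_i-e_i)+b_i(x_i-e_i)\big)+u\Big)\dd\gamma=0.
\]
So $\kappa$ blocks $\tau$, a contradiction.

Hence for each $n$ there is a Borel null set $N_n$ such that every arbitrage of length $n$ has some $s_i\in N_n$. There is no arbitrage in $S\setminus\bigcup_nN_n$.

\smallskip
\emph{A reallocation concentrated on a set $\Gamma$ without arbitrage is Walrasian.}
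Let $D$ be the convex cone generated by $X$ and by the vectors $x-e$, $e-x$, and $y-e$, where $s\in\Gamma$ and $y\succ x$. Since $\omega\neq0$, some point of $\Gamma$ has a nonzero consumption bundle. Call this bundle $u$. A representation of $-u$ as an element of $D$ would be an arbitrage with surplus in $u+X\subseteq X\setminus\{0\}$. So $-u\notin D$. Take $I$, $\pi$, and $p$ from Lemma \ref{hb}.

Let $s\in\Gamma$, and choose $\lambda\in(0,1)$ with $\lambda(x+u)\succ x$. Then
\[
\lambda u-(1-\lambda)x=\big(\lambda(x+u)-e\big)+(e-x)\in D,
\]
so $x\in I$. Both $x-e$ and $e-x$ lie in $D$, and hence in $D\cap I$. Therefore $e\in I$ and $p(x)=p(e)<\infty$. If $y\succ x$, then either $y\notin I$ or $y-e\in D\cap I$. In both cases, $p(y)\ge p(e)$. Since $p(u)=1$, Lemma \ref{cheap}(i) gives \eqref{walras} on $\Gamma$.

\smallskip
\emph{A Walrasian reallocation is concentrated on a set without arbitrage.}
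By Lemma \ref{cheap}(ii), there is a Borel set of full measure on which \eqref{walras} holds and $p(x)=p(e)$. An arbitrage in this set would give
\[
\sum_i(a_iy_i+b_i^+x_i+b_i^-e_i)+u=\sum_i(a_ie_i+b_i^+e_i+b_i^-x_i).
\]
The right side has finite value. The left side has a strictly larger value, since $p(u)>0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Theorem \ref{main}, we need only consider a reallocation that is Walrasian at some $p$. Suppose first that $\omega$ is interior. The convex cone $\{p<\infty\}$ contains almost all endowments. By separation, its closure contains $\omega$, so the cone itself contains an interior point of $X$. Every bundle is dominated by a multiple of that point. Thus $p$ is finite and extends to a positive linear functional on $L=X-X$. This functional is nonnegative on an open set and hence continuous. A blocking measure would give $0=\int p(y-e)\dd\kappa>0$.

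If $X=\R^l_+$, every good with $\omega_i>0$ has a finite price. The other goods are almost surely absent from $e$ and $y$ under any blocking measure, and the same contradiction results.
\end{proof}

The two examples use a common test for membership in the core. Consider countably many types with arbitrary positive masses. Type $n$ has total endowment $\mathbf e_n$ and total consumption $\mathbf x_n$, both shared equally. Its utility function $U_n$ is continuous, concave, and homogeneous of degree one.

\begin{lemma}\label{test}
Suppose there are regular price systems $q^N$ with $q^N(\omega)<\infty$, and numbers $\lambda_n^N\ge0$, such that $q^N\ge\lambda_n^NU_n$, $\liminf_N\lambda_n^N>0$ for each $n$, and
\begin{equation}\label{gap}
\sum_n\big(q^N(\mathbf e_n)-\lambda_n^NU_n(\mathbf x_n)\big)^+\longrightarrow0\quad\text{as }N\to\infty.
\end{equation}
Then the reallocation is in the core.
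\end{lemma}

\begin{proof}
Given a blocking measure, let $\theta_n\in[0,1]$ be the participating fraction of type $n$, and let $\mathbf y_n$ be the total it receives. By Jensen's inequality, $g_n=U_n(\mathbf y_n)-\theta_nU_n(\mathbf x_n)$ is nonnegative, and it is positive if $\theta_n>0$. Since $\sum_n\mathbf y_n=\sum_n\theta_n\mathbf e_n$,
\[
\sum_n\lambda_n^Ng_n\le\sum_n\theta_n\big(q^N(\mathbf e_n)-\lambda_n^NU_n(\mathbf x_n)\big).
\]
The left side has a positive lower limit, which contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noconverse}]
The example exploits the role of curvature in the efficiency criterion of \citet{Ca}. Let $L$ be the space of sequences with $\|y\|=\sum_{j\ge1}2^{-j}|y_j|<\infty$, with unit vectors $d_j$. For $n\ge1$, let $\mathbf e_n=\mathbf x_n=d_n+d_{n+1}$ and $R_n(y)=\sum_{j\neq n,n+1}2^{-j}y_j$. The utility functions in the two economies are
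\[
U_n(y)=\tfrac12\big(\sqrt{y_n}+\sqrt{y_{n+1}}\big)^2+R_n(y),
\qquad
V_n(y)=y_n+y_{n+1}+R_n(y).
\]
In both, no trade is Walrasian at $p$ exactly when all $p(d_j)$ have the same finite positive value. This is necessary because type $n$ has equal marginal utilities for goods $n$ and $n+1$. It is sufficient because then $p(y)\ge p(d_1)\sum_jy_j$, while $U_n(y)\le V_n(y)\le\sum_jy_j$ with equalities at $\mathbf e_n$.

In the second economy, the whole population blocks with $\mathbf y_n=2^{-n}d_1+2d_{n+1}$. For the first, let $1/2<t<1$, $q(y)=\sum_jt^jy_j$, and $\lambda_n=2t^{n+1}/(1+t)\le1$. The Cauchy--Schwarz inequality gives
\[
\big(\sqrt{y_n}+\sqrt{y_{n+1}}\big)^2\le\frac{1+t}{t^{n+1}}\big(t^ny_n+t^{n+1}y_{n+1}\big),
\]
so $q\ge\lambda_nU_n$. The sum in \eqref{gap} equals $\sum_nt^n(1-t)^2/(1+t)\le1-t$. As $t\uparrow1$, this tends to zero and each $\lambda_n$ tends to one. Lemma \ref{test} applies.
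\end{proof}

\begin{proof}[Proof of Proposition \ref{nolsc}]
There are goods $d_n$ for $n\ge0$ and $d'_n$ for $n\ge1$, with quantities $y_n$ and $y'_n$. The norm is $\|y\|=\sum_n2^{-n}|y_n|+\sum_n2^{-n}|y'_n|$. Put $a_n=1+2^{-n}$. Type $0$ has
\[
\mathbf e_0=\sum_{n\ge1}2^{-n}d'_n,\qquad\mathbf x_0=2d_0,\qquad U_0(y)=\|y\|.
\]
Type $n\ge1$ has $\mathbf e_n=a_{n-1}d_{n-1}$, $\mathbf x_n=a_nd_n+2^{-n}d'_n$, and
\[
U_n(y)=\min\{y_n+y'_n,\ (2^n+3)y'_n\}+\|y\|.
\]
Markets clear. At $\mathbf x_n$, the first term of the minimum is strictly smaller than the second, and $U_n(\mathbf x_n)=a_{n-1}a_n$.

Let $q^N\in L'_+$ give price $1$ to each good of index less than $N$, price $2^N+4$ to $d'_N$, and price $2^{-n}$ to each remaining good of index $n$. Put $\lambda_0^N=1$, $\lambda_n^N=1/a_n$ for $1\le n\le N$, and $\lambda_n^N=0$ for $n>N$. Then $q^N\ge\lambda_n^NU_n$: use the first term of the minimum for $1\le n<N$ and the second for $n=N$. In \eqref{gap}, the terms with $1\le n\le N$ vanish. Moreover, $q^N(\mathbf e_0)\to2=U_0(\mathbf x_0)$ and $\sum_{n>N}q^N(\mathbf e_n)\to0$. By Lemma \ref{test}, the reallocation is in the core.

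Suppose it is Walrasian at $p$. Type $n\geq 1$ consumes both $d_n$ and $d'_n$ and locally regards them as perfect substitutes, so $p(d_n)=p(d'_n)$. Its budget equation then gives $p(d_{n-1})=p(d_n)$. Thus all goods have the same finite positive price, say $1$. The budget equation of type $0$ gives $p(\mathbf e_0)=2$. But the partial sums of the series defining $\mathbf e_0$ cost less than $1$. So $p$ is not lower semicontinuous.
\end{proof}

The next lemma plays the role that removing the purely finitely additive part of a price plays in \citet{Be72}.

\begin{lemma}\label{hull}
Assume \textup{(L)}, and let $p$ be a price system. Then
\[
\bar p(y)=\sup\{q(y)\mid q\in L'_+,\ q\le p\text{ on }X\}
\]
defines a regular price system. If $p\ge w$ on a neighborhood of $y$ in $X$, then $\bar p(y)\ge w$.
\end{lemma}

\begin{proof}
The Riesz--Kantorovich formula
\[
(q\vee q')(y)=\sup\{q(z)+q'(y-z)\mid0\le z\le y\}
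\]
and the additivity of $p$ show that $\{q\in L'\mid q\le p\}$ is closed under finite suprema. This set contains $0$. On a Polish space, the supremum of a family of continuous functions is the supremum of a countable subfamily. So $\bar p$ is the limit of an increasing sequence in $L'_+$.

Let $0<w'<w$. The convex set $B=\{p\le w'\}$ contains $0$, and $y$ is not in its closure. By separation and rescaling, there is $q\in L'$ with $q\le w'=q(y)$ on $B$. Homogeneity gives $q\le p$ on $X$. Hence $\bar p(y)\ge q^+(y)\ge w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Take $\bar p$ from Lemma \ref{hull}, and let $s$ satisfy \eqref{walras} and $p(x)=p(e)$. Since preferred sets are open, $\bar p(y)\ge p(x)$ for all $y\succ x$. If $x\neq0$, taking $y=(1+\epsilon)x$ gives $\bar p(x)=p(x)$. This equality also holds if $x=0$. Lemma \ref{cheap} now gives the first assertion, and $\int p(e)\dd\tau=\int\bar p(x)\dd\tau=\bar p(\omega)$.

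Suppose this number is finite. We have $\bar p(e)\le p(e)=\bar p(x)$ almost everywhere, and both $\bar p(e)$ and $\bar p(x)$ integrate to $\bar p(\omega)$. So they agree almost everywhere, and $\tau$ is Walrasian at $\bar p$. If $\kappa$ blocked $\tau$, monotone convergence would give $\int\bar p(y)\dd\kappa=\int\bar p(e)\dd\kappa<\infty$. This is impossible, since $\bar p(y)>\bar p(e)$ holds $\kappa$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $\tau$ be Walrasian at $p$. By Theorems \ref{main} and \ref{regular}, it is enough to show that aggregate income is finite.

Under (T), choose $m$ so large that the integral of $k$ over $\{\bar p(e)>m\}$ is at most $1/2$. Every $q\in L'_+$ with $q\le p$ satisfies $q(\omega)=\int q(e)\dd\mu\le m+q(\omega)/2$. Hence $\bar p(\omega)\le2m$.

Under (P), we first show that $v$ lies in the closure of the cone $F=\{p<\infty\}$. Otherwise, some $q\in L'$ has $q\le0$ on $F$ and $q(v)>0$. If $y\in F$, then $[0,y]\subseteq F$, so $q^+(y)=0$. Thus $q^+(\omega)=\int q^+(e)\dd\mu=0$ although $q^+\neq0$. This contradicts the strict positivity of $\omega$.

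Choose $v'\in F$ with $\rho(v-v')<1/2$. Let $s$ satisfy \eqref{walras}, let $0\le z\le x$, and let $\alpha>2\rho(z)$. By (P),
\[
x-z+\alpha v'=x+\alpha v-\big(z+\alpha(v-v')\big)\succ x,
\]
so $p(z)<\alpha p(v')$. Therefore, for almost all $s$,
\begin{equation}\label{local}
p(z)\le2p(v')\rho(z)\qquad\text{whenever }0\le z\le x.
\end{equation}
In particular, $p(e)=p(x)\le2p(v')\rho(x)$, and $\rho(x)$ is integrable.
\end{proof}

From now on, $L$ is a separable Banach lattice. We use the following standard facts; see \citet{AB06}. There exist a strictly positive element of $X$ and a functional in $L'_+$ that is positive on $X\setminus\{0\}$. An element $u\in X$ is strictly positive exactly when $(y-nu)^+\to0$ for all $y\in X$. The ideal generated by a nonzero $g\in X$ is lattice isomorphic to $C(K)$ for a compact Hausdorff space $K$, with $g$ corresponding to the constant $1$.

\begin{proof}[Proof of Theorem \ref{atomless}]
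For a regular price system, the set of $s$ that violate \eqref{walras} is analytic and hence universally measurable. So the allocation is Walrasian at such a price system exactly when its distribution is. A blocking coalition induces a blocking measure, and Theorem \ref{equiv} gives one implication.

Now suppose that no coalition blocks. Consider a set $C$ of positive measure, an integrable function $\alpha:C\to(0,\infty)$, and $y\in X$. Call $(C,\alpha,y)$ \emph{robust} if $y$ has a neighborhood $V$ in $X$ such that $\alpha(t)y'\succ_tx_t$ for all $t\in C$ and $y'\in V$. Its net trade is $(\int_C\alpha\dd\nu)y-\int_Ce\dd\nu$.

We claim that no convex combination of robust net trades lies in $-X$. As in \citet{RY}, we combine approximate convexity with Riesz decomposition. Suppose that robust triples $(C_i,\alpha_i,y_i)$ and weights $\theta_i>0$ summing to one satisfy
\[
\sum_ic_iy_i\le\sum_i\theta_i\int_{C_i}e\dd\nu,\qquad\text{where }c_i=\theta_i\int_{C_i}\alpha_i\dd\nu>0.
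\]
Choose a simple function $e'$ with $\int\|e-e'\|\dd\nu<\epsilon$. By Lyapunov's theorem, there is a partition $(T_j)$ of $T$ such that $T_j$ carries the fraction $\theta_j$ of the integral of each function $1_{C_i}\alpha_i$ and $1_{C_i}e'$. Put $B_i=T_i\cap C_i$ and $B=\bigcup_iB_i$. Then $\int_{B_i}\alpha_i\dd\nu=c_i$, and
\[
r=\Big(\sum_ic_iy_i-\int_Be\dd\nu\Big)^+
\]
satisfies $\|r\|<2\epsilon$ and $r\le\sum_ic_iy_i$. Write $r=\sum_ir_i$ with $0\le r_i\le c_iy_i$. Give each $t\in B_i$ the bundle $\alpha_i(t)(y_i-r_i/c_i)$. For small $\epsilon$, all these bundles are preferred to $x_t$, and their total is at most $\int_Be\dd\nu$. Divide the remainder equally. By monotonicity and transitivity, $B$ blocks. This contradiction proves the claim.

We may therefore apply Lemma \ref{hb} with $u=\omega$ to the cone generated by $X$ and the robust net trades. We obtain a price system $p$ with $p(\omega)=1$ such that
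\begin{equation}\label{robust}
m(C):=p\Big(\int_Ce\dd\nu\Big)\le p(y)\int_C\alpha\dd\nu
\end{equation}
for each robust triple. The set function $m$ is finitely additive on $\Sigma$, vanishes on null sets, and has $m(T)=1$.

Under (T), $m(C)\le\int_Ck\dd\nu$. Under (P), choose $v'=v\wedge n\omega$ with $\rho(v-v')<1/2$, so that $p(v')<\infty$. Put $\alpha(t)=2\rho(x_t)+1$. By (P), $\alpha(t)y'\succ_tx_t$ whenever $y'\in X$ and $\rho(v-y')<1/2$. So \eqref{robust} gives $m(C)\le p(v')\int_C\alpha\dd\nu$. In both cases, $m$ is countably additive and has a density $w$ with respect to $\nu$.

For $V$ in a countable base of $X$, let $C_V=\{t\mid y\succ_tx_t\text{ for all }y\in V\}$. This is the preimage of a coanalytic set, so it is measurable for the completion of $\nu$. Applying \eqref{robust} with $\alpha=1$ to its measurable subsets gives $w\le\inf_Vp$ almost everywhere on $C_V$. By Lemma \ref{hull}, almost every $t$ satisfies $\bar p(y)\ge w(t)$ for all $y\succ_tx_t$. Taking $y=x_t+\epsilon\omega$ gives $\bar p(x_t)\ge w(t)$.

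On the other hand, $\int_C\bar p(e)\dd\nu=\bar p(\int_Ce\dd\nu)\le m(C)$ for all $C$, so $\bar p(e)\le w$ almost everywhere. Both $\bar p(e)$ and $\bar p(x)$ integrate to $\bar p(\omega)\le1$. Thus $\bar p(e)=w=\bar p(x)$ almost everywhere. Since $\int w\dd\nu=1$, Lemma \ref{cheap}(i) shows that the allocation is Walrasian at $\bar p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Riesz decomposition, $\Lambda$ is a price system. It is also lower semicontinuous. Indeed, if $y=\sum_{i=1}^ny_i$ with $y_i\in X$, and $y'\in X$, we can write $y\wedge y'=\sum_iy'_i$ with $0\le y'_i\le y_i$. Then $\|y_i-y'_i\|\le\|y-y'\|$, so $\Lambda(y')\ge\sum_i\|y_i\|-n\|y-y'\|$.

\smallskip
\emph{Suppose that \textup{(a)} holds.}
By Theorem \ref{equiv}, it is enough to show that every regular equilibrium price system $p$ is continuous, and we know that $p(\omega)<\infty$. By \eqref{local}, there is $c>0$ such that $p\le c\|\cdot\|$ on $[0,x]$ for almost all $s$. Let $q\in L'_+$ satisfy $q\le p$, and put
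\[
h(y)=\sup\{q(z)-c\Lambda(z)\mid0\le z\le y\}.
\]
This function is additive by Riesz decomposition, and $0\le h\le q$. So it extends to an element of $L'_+$. It vanishes at almost every $x$, and hence at $\omega$. Therefore $h=0$, which means that $q\le c\Lambda$. (If $\rho$ is additive on $X$, the same argument with $\rho$ in place of $\Lambda$ already bounds $p$ by a multiple of $\rho$.)

The sets $\{z\in L\mid\Lambda((|z|-nu)^+)\le n\}$ are closed, convex, and symmetric. By (a), they cover $L$. By Baire's theorem, one of them contains the closed ball of some radius $\epsilon>0$ about $0$. Fix its index $n$, and choose $m$ with $\|(nu-m\omega)^+\|\le\epsilon/2$. For $y\in X$ with $\|y\|\le\epsilon$, the inequality $y\le(y-nu)^++(nu-m\omega)^++m\omega$ gives
\[
q(y)\le cn+\frac\epsilon2\|q\|+mp(\omega).
\]
So $\|q\|\le2(cn+mp(\omega))/\epsilon$. This bound does not depend on $q$. Hence $p$ is bounded by a multiple of the norm and extends to an element of $L'_+$.

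\smallskip
\emph{Suppose that \textup{(a)} fails.}
Fix a strictly positive $u$. There is $g\in X$ such that $h_n=(g-nu)^+$ has $\Lambda(h_n)=\infty$ for all $n$. Replacing $g$ by $g+u$, we may assume that $u\le g$. Identify the ideal generated by $g$ with $C(K)$, so that $g=1$. Its positive cone is dense in $X$. Each $q\in L'_+$ induces a Radon measure on $K$. The restriction of this measure to a compact set is dominated by $q$, so it is induced by an element of $L'_+$ of norm at most $\|q\|$.

Fix $n$. Since $h_N\to0$ in $L$ and $\Lambda$ is lower semicontinuous, $z=h_n-h_N$ has $\Lambda(z)>1$ for large $N$. Also $0\le z\le1$ and $\{z>0\}\subseteq\{0<u<1/n\}$. Write $z=\sum_iz_i$ with $z_i\in X$ and $\sum_i\|z_i\|>1$. Choose $q_i\in L'_+$ with $\|q_i\|\le1$ and $q_i(z_i)=\|z_i\|$. By comparing densities, we find a Borel partition $(A_i)$ of $K$ such that $q_i$ dominates all the other measures on $A_i$. Then
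\[
\sum_i\int_{A_i}z\dd q_i\ge\sum_iq_i(z_i)>1.
\]
By inner regularity, there are compact sets $K_i\subseteq A_i\cap\{0<u<1/n\}$ with $\sum_iq_i(K_i)>1$.

Repeat this construction, each time taking $1/n$ below the minimum of $u$ on the compact sets already chosen. After relabeling, we obtain disjoint nonempty compact sets $K_0,K_1,\dots$ in $\{u>0\}$, and functionals $m_k\in L'_+$ concentrated on $K_k$, such that
\[
\epsilon_k:=\max_{K_k}u\to0,\qquad\|m_k\|\le1,\qquad\sum_{k\ge1}m_k(g)=\infty.
\]
The set $\{u=0\}\cup\{u\ge2\epsilon_k\}\cup\bigcup_{j\neq k}K_j$ is closed and disjoint from $K_k$. Choose a continuous $\phi_k:K\to[0,1]$ that vanishes on this set and equals $1$ on $K_k$. Since $u\phi_k\to0$ uniformly, the function
\[
d=u-\sup_{k\ge1}u\phi_k
\]
is continuous. It is nonnegative, positive on $K_0$, and zero on each $K_k$ with $k\ge1$.

Let $r\in L'_+$ have norm one and be positive on $X\setminus\{0\}$. For $k\ge1$, let type $k$ have mass $2^{-k}$, individual endowment $e_k=d+u\phi_k\le u$, and utility function $U_k=r+m_k$. The aggregate endowment $\omega=\sum_k2^{-k}e_k$ is positive at every point of $\{u>0\}$. So any $q\in L'_+$ with $q(\omega)=0$ has $q(u)=0$, and $\omega$ is strictly positive. Condition (P) holds with $v=u$ and $\rho=2\|\cdot\|/r(u)$.

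The price system $r+\sum_{k\ge1}m_k$ dominates each $U_k$ and agrees with it at $e_k$. Thus no trade is Walrasian at this price system, with all incomes at most $2\|u\|$. By Theorem \ref{regular}, no trade is in the core.

Let $p$ be any price system at which no trade is Walrasian, and put $\lambda_k=p(e_k)/U_k(e_k)\in(0,\infty)$. Optimality and homogeneity give $p\ge\lambda_kU_k$ on $X$. Equality holds at $e_k$ and hence, by additivity, at $d\le e_k$. Since $U_k(d)=r(d)>0$, all $\lambda_k$ have a common value $\lambda$. For each $n$, a partition of unity gives $g=g_1+\dots+g_n$ with $g_k\ge0$ and $g_k=1$ on $K_k$. Therefore
\[
p(g)\ge\lambda\sum_{k=1}^nm_k(g_k)=\lambda\sum_{k=1}^nm_k(g).
\]
Letting $n\to\infty$ gives $p(g)=\infty$. So $p$ is not a continuous linear functional, and (b) fails.
\end{proof}

\end{document}
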